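\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\KP}{\mathbf{K}_{\sharp}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\Init}{\mathrm{Init}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\title{Finite Axiomatizability of Modal Fixpoint Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper locates the limits of the uniform completeness theory of modal fixpoint logics. For a finite set $\Gamma$ of formulas of the modal $\mu$-calculus, the language $\LL(\Gamma)$ extends polymodal logic with one connective for each member of $\Gamma$. Santocanale and Venema axiomatized these logics in the flat case, where each member is a fixpoint of a basic modal formula. We allow arbitrary $\Gamma$ and prove three results.

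First, finitely many auxiliary connectives always suffice: from $\Gamma$ one can compute a finite set $\Delta$ and a finite calculus in $\LL(\Delta)$ that derives every validity of $\LL(\Gamma)$. No auxiliary connective is needed if $\Gamma$ is alternation free and closed under fixpoint subformulas.

Second, this last statement fails with a single alternation. There is a closed set of four connectives whose logic has no finite axiomatization by sound rules, and it is undecidable whether the logic of a given closed set has one.

Third, it is undecidable whether the Kozen--Park axiomatization of a given flat connective is complete. For one fixed flat connective, derivability in this system is itself undecidable.

\smallskip\noindent
{\bf Keywords.} fixpoint logic, modal $\mu$-calculus, completeness, finite axiomatizability, undecidability, modal algebra
\end{abstract}

\section{Introduction}

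Take a finite set $\Gamma$ of formulas of the modal $\mu$-calculus, and turn each $\gamma(p_1,\dots,p_n)\in\Gamma$ into an $n$-ary connective $\sharp_\gamma$. Adding these connectives to polymodal logic gives a language $\LL(\Gamma)$ without binders. Many working logics arise in this way. The formulas $\mu x.\,q\lor(p\land\Diamond x)$ and $\mu x.\,q\lor(p\land\Box x)$ give CTL. The formula $\nu y.\mu x.\,q\land\Diamond((p\land y)\lor x)$ adds a fairness operator. Any finite stock of programs determines such a fragment of PDL, or of Streett's PDL with repeat~\cite{Str}.

The first thing one wants to know about such a logic is whether its validities follow from finitely many axioms and rules. Walukiewicz's completeness theorem~\cite{Wal} for Kozen's system~\cite{Koz} does not answer this. A derivation may use fixpoints from outside the fragment, and different validities may need different ones. For the question to be fair, the language should at least contain the fixpoints from which its connectives are built.

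\begin{definition}
A set $\Gamma=\{\gamma_1,\dots,\gamma_n\}$ is \emph{closed} if each $\gamma_j$ has the form $\mu x.\delta$ or $\nu x.\delta$ with $\delta\in\LL(\gamma_1,\dots,\gamma_{j-1})$. It is \emph{flat} if each $\delta$ is a basic modal formula.
\end{definition}

Santocanale and Venema~\cite{SV} began the general study of this question. They proved that every finite flat set has a finite complete axiomatization in its own language. They also proved that the Kozen--Park system, which only says that each connective is a least prefixpoint, is complete under a syntactic restriction, and they asked whether the restriction can be dropped. Two problems thus arise. Does the first theorem extend from flat connectives to the whole $\mu$-calculus? And for exactly which connectives is the Kozen--Park system complete?

\medskip
Our first result, Theorem~\ref{t:pos}, is a completeness theorem for all alternation depths:
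\begin{center}
for every finite $\Gamma$, the validities of $\LL(\Gamma)$ are derivable in a finite calculus\\ with finitely many auxiliary connectives.
\end{center}
It follows that Kozen's system needs only finitely many shapes of fixpoint formulas to prove all the validities of a finitely generated fragment. The proof gives a criterion for when the auxiliary connectives can be omitted. Every closed alternation-free set meets it, and every finite set of connectives from CTL$^*$ or from PDL with repeat has a finite extension that does.

The second result, Theorem~\ref{t:fb}, shows that auxiliary connectives cannot be avoided in general, and that one cannot tell when they can:
\begin{center}
for closed sets $\Gamma$ with a single alternation,\\ it is undecidable whether $\LL(\Gamma)$ is finitely axiomatizable.
\end{center}
We give an explicit example with four connectives that is not finitely axiomatizable. Each of its connectives is a fixpoint over flat ones, so the finite axiomatizability theorem of~\cite{SV} already fails for two nested fixpoints.

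The third result, Theorem~\ref{t:kp}, concerns the flat case itself:
\begin{center}
it is undecidable whether the Kozen--Park system of a flat connective is complete.
\end{center}
So the question of~\cite{SV} has a negative answer, and no decidable criterion can be both necessary and sufficient for completeness. Moreover, for one fixed flat connective the Kozen--Park system has a $\Sigma^0_1$-complete set of theorems, although the logic it is meant to axiomatize is decidable.

\medskip
Let us sketch the methods. For completeness we set up a finite game for building a model. If the opponent wins, we find a smallest set of positions in which he can confine the play, and one application of the induction rule then produces a smaller one. Unlike the proof in~\cite{SV}, this argument uses no special property of free algebras, so it also covers consequence from global assumptions.

Both negative results use algebras that are too poor to tell the even levels of an infinite chain from the odd ones. In such an algebra a least fixpoint takes a wrong value, and no rule of the calculus detects this. We then add a connective that would expose the error, but we guard it by a formula that we call a \emph{lock}. The lock can be opened precisely when two given words are equal in a finitely presented monoid.

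\medskip
We now relate this to earlier work. The Kozen--Park theorem of~\cite{SV}, which builds on~\cite{San}, has been extended under syntactic restrictions to coalgebraic modalities~\cite{SchV} and to converse~\cite{Enq}. There are also completeness theorems for particular fragments, such as the continuous $\mu$-calculus~\cite{RV} and fair CTL~\cite{GvG}. We know of no earlier axiomatizability theorem for arbitrary finite sets of $\mu$-calculus connectives.

The ingredients of our positive result are classical. Strengthening a least fixpoint by the negation of its context is Kozen's idea~\cite{Koz}, and it underlies the thin refutations of~\cite{Wal}; see~\cite{Tam} for a recent account. Ordering overlapping runs by age is also standard; compare~\cite{HSD,Tam}. We use the automata of Janin and Walukiewicz~\cite{JW} and the subset construction of~\cite{AN,SV}. What we add is a short argument that identifies a fixed finite list of operations sufficient for the proof.

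On the negative side, word problems have long been encoded in modal logics~\cite{Tho,Kra}, and our use of substitution instances is close to that in undecidability proofs for unification~\cite{WZ,Paw}. Our infinite chains are relatives of the recession frame~\cite{Mak}. Refuting finite axiomatizability by algebras that are correct on small subsets is Monk's method~\cite{Monk}. Theorem~\ref{t:fb} is an analogue, for fixpoint logics, of McKenzie's theorem on Tarski's finite basis problem~\cite{McK}.

Two limitations should be stated. Our negative results use several modalities. Also, by a rule we mean one that is sound in Kripke models, as those of~\cite{Koz,SV} are; we do not treat rules that are merely admissible. One natural problem remains open, see Remark~\ref{r:open}.

\paragraph{Overview of the paper.}
Section~\ref{s:prel} fixes notation. Section~\ref{s:ax} defines the calculus, and Section~\ref{s:sc} proves it complete. Section~\ref{s:kp} introduces locks and applies them to the Kozen--Park system. Section~\ref{s:fb} treats finite axiomatizability.

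\section{Preliminaries}\label{s:prel}

\subsection*{Languages and calculi}

Fix a finite set $I$ of actions, with modalities $\dm i$ and $[i]$. For $J\subseteq I$ we write $\dm J\phi$ for $\bigvee_{i\in J}\dm i\phi$, and $\dm{J^*}\phi$ for $\mu x.\,\phi\lor\dm Jx$. The language $\LL(\Gamma)$ is given by
\[
\phi::=p\mid\top\mid\neg\phi\mid\phi\land\phi\mid\dm i\phi\mid\sharp_\gamma(\phi_1,\dots,\phi_n)\qquad(i\in I,\ \gamma\in\Gamma).
\]
In Kripke models, $\sharp_\gamma(\vec\phi)$ means $\gamma(\vec\phi)$. A formula is \emph{alternation free} if, in its negation normal form, no variable bound by one kind of fixpoint operator occurs free in a subformula that begins with the other kind.

A \emph{rule} has finitely many premises, possibly none, and one conclusion. It is \emph{sound} if the conclusion is true throughout every Kripke model throughout which the premises are true. A \emph{calculus} is a finite set of sound rules, and derivations use substitution instances of these rules. We call $\LL(\Gamma)$ \emph{finitely axiomatizable} if some calculus in the language $\LL(\Gamma)$ derives all its validities.

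\subsection*{Algebras}

Formulas of $\LL(\Gamma)$ can be evaluated in any modal algebra equipped with an operation for each $\sharp_\gamma$. A rule \emph{holds} in such an algebra if every valuation that sends the premises to $\top$ sends the conclusion to $\top$.

For flat $\gamma=\mu x.\delta(x,\vec p)$, the \emph{Kozen--Park system} $\KP(\gamma)$ extends the basic polymodal logic $\mathbf K$ by the axiom $\delta(\sharp_\gamma(\vec p),\vec p)\to\sharp_\gamma(\vec p)$ and the rule
\[
\frac{\delta(y,\vec p)\to y}{\sharp_\gamma(\vec p)\to y}\,.
\]
A \emph{modal $\sharp$-algebra} for $\gamma$ is one in which $\sharp_\gamma(\vec a)$ is always the least prefixpoint of $\delta(\cdot,\vec a)$. The Lindenbaum algebra of $\KP(\gamma)$ is such an algebra, and the theorems of $\KP(\gamma)$ are the formulas that hold in all of them. We need the following special case of the theorem on harmless formulas in \cite[Section~5]{SV}.

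\begin{fact}\label{f:harmless}
The system $\KP(\mu x.\delta)$ is complete if $\delta$ is built from $x$ and $x$-free formulas using disjunctions, diamonds, boxes, and conjunctions with $x$-free formulas.
\end{fact}

\subsection*{Automata}

An \emph{automaton} has a finite set $Q$ of states, an initial state, a priority map $\Omega:Q\to\omega$, and finitely many transitions for each state. A \emph{transition} consists of a formula $g$, its \emph{guard}, and sets $E_i\subseteq U_i\subseteq Q\cup\{\top\}$ for $i\in I$. It stands for the formula
\[
g\land\bigwedge_{i\in I}\Big(\bigwedge_{q\in E_i}\dm iy_q\land[i]\bigvee_{q\in U_i}y_q\Big),\qquad\text{where } y_\top:=\top .
\]
Given values for the guards in a modal algebra $A$, we get a monotone map $T:A^Q\to A^Q$. Here $T(v)(q)$ is the join of the transitions of $q$, evaluated at $\vec y=v$. We always put $v(\top)=\top$.

In the powerset algebra of a Kripke model, the \emph{solution maps} $S_k:A^Q\to A^Q$ solve the equations of priority at most $k$, treating the other coordinates as parameters. Let $Q_k=\Omega^{-1}(k)$, and let $S_{-1}$ be the identity. Write $v[u]$ for $v$ with its $Q_k$-coordinates replaced by $u$. Then $S_k(v):=S_{k-1}(v[u])$, where $u$ is the least (for odd $k$) or greatest (for even $k$) fixpoint of
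\[
u\mapsto T(S_{k-1}(v[u]))|_{Q_k}.
\]
The map $S_k$ leaves the coordinates of priority above $k$ unchanged, and depends only on those. The following properties are immediate by induction on $k$.
\begin{itemize}
\item[(S1)] $S_k$ is monotone.
\item[(S2)] $S_k(v)(q)=T(S_k(v))(q)$ whenever $\Omega(q)\le k$.
\item[(S3)] $S_j(S_k(v))=S_k(v)$ whenever $j\le k$.
\item[(S4)] If $k$ is odd and $T(S_{k-1}(v))\le v$ on $Q_k$, then $S_k(v)\le v$ on $Q_k$.
\end{itemize}
For large $k$ the map $S_k$ is constant, with a value that we call $v^*$. The automaton \emph{recognizes} $\gamma$ if, in every model, $v^*$ assigns the truth set of $\gamma$ to the initial state.

Recall the game description of $v^*$; see~\cite{AN,GTW}. At a position $(w,q)$, Eve picks a transition of $q$ whose guard is true at $w$. For each $i$ she gives every $i$-successor of $w$ at least one label from $U_i$, and she must use every label in $E_i$. Adam then picks a successor with one of its labels. A player who cannot move loses. Eve wins on reaching the label $\top$, and she wins an infinite play if the largest priority occurring infinitely often is even. Then $w\in v^*(q)$ iff Eve wins from $(w,q)$.

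\begin{fact}[\cite{JW}]\label{f:jw}
Every formula of the $\mu$-calculus is recognized by an automaton, computable from it, whose guards are Boolean combinations of its free variables.
\end{fact}

A \emph{game automaton} (cf.~\cite{DFM}) has Boolean guards and, for each state and each truth assignment, a transition formula of one of the two forms $\bigvee_{i\in J}\dm iy_{q_i}$ and $\bigwedge_{i\in J}[i]y_{q_i}$. Both fit our format: for $(E_i,U_i)$ take $(\{q\},\{q,\top\})$ for a diamond, $(\emptyset,\{q\})$ for a box, and $(\emptyset,\{\top\})$ for an action that is not mentioned. The \emph{dual} of a game automaton exchanges the two forms and adds $1$ to all priorities. It recognizes the negation, and its solution maps are $v\mapsto\neg S_{k-1}(\neg v)$.

\section{The axiomatization $\HH$}\label{s:ax}

Call an automaton \emph{expressible} in $\LL(\Delta)$ if each coordinate $S_k(\vec y)(q)$ of each solution map is equivalent to a formula of $\LL(\Delta)$. We fix such formulas so that they contain only the variables of the guards and the $y_{q'}$ with $\Omega(q')>k$. If $\Omega(q)>k$, the formula is $y_q$.

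\begin{definition}
Let $\Gamma\subseteq\Delta$ be finite. A \emph{presentation of $\Gamma$ in $\Delta$} consists of an enumeration $\gamma_1,\dots,\gamma_n$ of $\Gamma$ and automata $\mathbb A_j^+,\mathbb A_j^-$ recognizing $\gamma_j$ and $\neg\gamma_j$. These automata must be expressible in $\LL(\Delta)$, and their guards must be formulas of $\LL(\gamma_1,\dots,\gamma_{j-1})$ in the parameters of $\gamma_j$.
\end{definition}

\begin{definition}
The calculus $\HH$ of a presentation is obtained by adding to $\mathbf K$:
\begin{enumerate}
\item for each connective of $\Delta$, the rule of replacement of equivalents;
\item for each $\mathbb A_j^\pm$, the properties (S1)--(S4), written as axioms and rules, for all $k$ up to the largest priority in the presentation;
\item the axioms $\sharp_{\gamma_j}(\vec p)\to v^*(q_j^+)$ and $\neg\sharp_{\gamma_j}(\vec p)\to v^*(q_j^-)$, where $q_j^\pm$ is the initial state of $\mathbb A_j^\pm$.
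\end{enumerate}
\end{definition}

These rules are finite in number and sound. By Fact~\ref{f:jw}, every finite $\Gamma$ has a presentation in a computable $\Delta$: add the coordinates of the solution maps as connectives. They are $\mu$-calculus formulas by Beki\'c's principle. We give two cases where nothing has to be added.

\begin{proposition}\label{p:af}
A closed set of alternation-free formulas has a presentation in itself.
\end{proposition}

\begin{proof}
By symmetry, assume that $\gamma_j$ is a least fixpoint, and put it in negation normal form. Regard as atoms the parameters, their negations, and the maximal subformulas that begin with $\nu$. By alternation freeness, the free variables of the atoms are parameters. By closedness, the atoms are equivalent to formulas of $\LL(\gamma_1,\dots,\gamma_{j-1})$. Let $F$ be the Fischer--Ladner closure of $\gamma_j$ over these atoms. Its members are equivalent to formulas of $\LL(\gamma_1,\dots,\gamma_j)$.

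Only least fixpoints remain. So, by Beki\'c's principle, $(\psi)_{\psi\in F}$ is the least solution of the system $x_\psi=\delta_\psi$ that describes each $\psi$ by its immediate subformulas or its unfolding. We may solve first for the unguarded occurrences of variables, which is a finite iteration in a finite distributive lattice. Hence we may assume that each $\delta_\psi$ is a positive Boolean combination of atoms and formulas $\dm ix_\chi$ and $[i]x_\chi$.

Take as states the nonempty sets $B\subseteq F$, all with priority $1$, and identify $\emptyset$ with $\top$. The initial state is $\{\gamma_j\}$. To get the transitions of $B$, put $\bigwedge_{\psi\in B}\delta_\psi$ in disjunctive normal form. Suppose that a disjunct contains $\dm ix_\chi$ for $\chi\in D_i$, and $[i]x_\chi$ for $\chi\in B_i$. Its transition has the conjunction of its atoms as guard, and
\[
E_i=\{B_i\cup\{\chi\}\mid\chi\in D_i\},\qquad U_i=E_i\cup\{B_i\}.
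\]
Put $\iota(v)(B)=\bigcap_{\psi\in B}v(\psi)$. Then $T\circ\iota=\iota\circ\vec\delta$, and $\iota$ preserves the least element and unions of chains. So $\iota$ maps the approximants of $\vec\delta$ to those of $T$, and $v^*(B)=\bigwedge B$. Thus the automaton recognizes $\gamma_j$ and is expressible.

For $\neg\gamma_j$, apply the same construction to the dual system, with priority $0$. This time use that $\iota$ preserves the greatest element and intersections.
\end{proof}

\begin{proposition}\label{p:game}
Let $\Delta_0$ consist of the coordinates of the solution maps of finitely many game automata. Let $\Delta$ be $\Delta_0$ together with finitely many formulas of $\LL(\Delta_0)$. Then $\Delta$ has a presentation in itself.
\end{proposition}

\begin{proof}
To recognize $S_k(\vec y)(q)$, make $q$ the initial state, and let each state $q'$ of priority above $k$ simply test a new parameter $y_{q'}$. This is again a game automaton. Its solution maps are substitution instances of the original ones, so it and its dual are expressible. A formula $\phi\in\LL(\Delta_0)$ is recognized by a one-state automaton with guard $\phi$, and likewise $\neg\phi$. Enumerate $\Delta_0$ first.
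\end{proof}

\section{Soundness and Completeness}\label{s:sc}

\begin{theorem}\label{t:core}
Let $\HH$ be the calculus of a presentation of $\Gamma$ in $\Delta$, and let $\chi,\phi\in\LL(\Gamma)$. Then $\phi$ is derivable in $\HH$ from $\chi$ iff $\phi$ is true throughout every model throughout which $\chi$ is true.
\end{theorem}

Soundness is clear. For the converse, suppose that $\phi$ is not derivable from $\chi$. Let $A$ be the Lindenbaum algebra of $\LL(\Delta)$ modulo derivability from $\chi$. The rules of $\HH$ hold in $A$, and there $\chi=\top$ and $\phi\ne\top$.

\subsection*{The model building game}

Let $\Sigma$ be the least set that contains $\chi$ and $\phi$, is closed under subformulas, and contains $g(\vec\psi)$ whenever it contains $\sharp_{\gamma_j}(\vec\psi)$ and $g$ is a guard of $\mathbb A_j^\pm$. Give formulas a rank by measuring depth, where $\sharp_{\gamma_j}$ counts for more than the rank of each of its guards. Both closure operations lower the rank, so $\Sigma$ is finite.

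For $\tau\subseteq\Sigma$ put $\hat\tau=\bigwedge\tau\land\bigwedge_{\psi\in\Sigma\setminus\tau}\neg\psi$. Call $\tau$ a \emph{type} if $\hat\tau\ne\bot$ in $A$. Every type contains $\chi$, and some type $\tau_0$ omits $\phi$.

For each $\sharp_{\gamma_j}(\vec\psi)\in\Sigma$, take a copy of $\mathbb A_j^+$ and of $\mathbb A_j^-$, with $\vec\psi$ substituted in the guards. Let $Q$ be the state set of the disjoint union of these copies. The chosen formulas define $T$, $S_k$ and $v^*$ on $A^Q$, and (S1)--(S4) hold there. For a type $\tau$, let the list $\Init(\tau)$ contain, for each $\sharp_{\gamma_j}(\vec\psi)\in\Sigma$, the initial state of the positive copy if this formula is in $\tau$, and of the negative copy otherwise. By the axioms,
\begin{equation}\label{e:init}
\hat\tau\le v^*(q)\qquad\text{for all }q\in\Init(\tau).
\end{equation}

The players are Builder and Refuter. A \emph{position} is a triple $(\tau,\vec q,h)$, where $\tau$ is a type, $\vec q=(q_1,\dots,q_n)$ is a list of distinct states, and $h\le n$. Play starts at $(\tau_0,\Init(\tau_0),0)$.

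A \emph{move} of Builder consists of a transition $(g_l,(E_{l,i},U_{l,i})_{i\in I})$ of each $q_l$, and a set of \emph{options} $(i,\tau',\vec q\,')$, where $\tau'$ is a type and $q'_l\in U_{l,i}$ for all $l\le n$. We require:
\begin{itemize}
\item[(M1)] each $g_l$ belongs to $\tau$;
\item[(M2)] each $q\in E_{l,i}$ equals $q'_l$ for some option $(i,\tau',\vec q\,')$;
\item[(M3)] a formula $\dm i\psi\in\Sigma$ is in $\tau$ iff $\psi\in\tau'$ for some option $(i,\tau',\vec q\,')$.
\end{itemize}
Refuter picks an option, and the next position has type $\tau'$. Its list is $\vec q\,'$ followed by $\Init(\tau')$, with all occurrences of $\top$ and all repeated occurrences of a state deleted. Its third component is the largest $h'\le n$ such that none of $q'_1,\dots,q'_{h'}$ was deleted.

A player who cannot move loses. Refuter wins an infinite play if there is an $l$ such that eventually always $l\le h$, and the largest priority occurring infinitely often in the $l$-th entry is odd. This is a Rabin condition on a finite arena. So either Builder has a winning strategy, or Refuter has a positional one~\cite{Zie}.

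\begin{lemma}\label{l:model}
If Builder wins, then there is a model in which $\chi$ is true everywhere and $\phi$ is false somewhere.
\end{lemma}

\begin{proof}
The points of the model are the finite plays that follow Builder's strategy and end in a position. Choosing an option $(i,\tau',\vec q\,')$ is an $i$-step. A variable is true at a point if it belongs to the type of that point. We show by induction on rank that every $\psi\in\Sigma$ is true exactly at the points whose type contains it. The Boolean cases are clear, and the modal case is (M3).

Consider $\sharp_{\gamma_j}(\vec\psi)$. Its guards are covered by the inductive hypothesis. It suffices to show that Eve wins from $(w,q)$ whenever $q$ is a state of one of its two automata that occurs in the list at $w$. If $q$ is the $l$-th entry, she plays Builder's transition for $q_l$ and labels each successor by the entry $q'_l$ of its option. This is legal by (M1) and (M2).

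Unless $\top$ is reached, the current state stays in the list, and its index never increases. So in an infinite play the index is eventually a constant $l$. From then on no entry up to the $l$-th is deleted, that is, $l\le h$. Since Builder wins, the largest priority occurring infinitely often in this entry is even.
\end{proof}

\subsection*{Builder has a winning strategy}

An \emph{assignment} $v$ consists of a vector $v_l\in A^Q$ with $v_l\le v^*$ for each $l\le|Q|$. A position with type $\tau$ and list $\vec q$ is \emph{$v$-live} if
\[
\hat\tau\land\bigwedge_l v_l(q_l)\ne\bot .
\]
An option $(i,\tau',\vec q\,')$ is $v$-live if $\hat\tau'\land\bigwedge_lv_l(q'_l)\ne\bot$. A move is $v$-live if all its options are.

\begin{lemma}\label{l:move}
\begin{enumerate}
\item If $\hat\tau\land\bigwedge_lT(v_l)(q_l)\ne\bot$, then Builder has a $v$-live move at $(\tau,\vec q,h)$.
\item Suppose that a $v$-live option leads to a position with third component $h'$, and that $v_l=v^*$ for all $l>h'$. Then this position is $v$-live.
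\end{enumerate}
\end{lemma}

\begin{proof}
For part~1, take an ultrafilter $\mathcal U$ containing the given element. For each $l$, choose a transition of $q_l$ whose value at $v_l$ lies in $\mathcal U$. This gives (M1). As options take all $(i,\tau',\vec q\,')$ with $q'_l\in U_{l,i}$ for all $l$ and
\[
\dm i\Big(\hat\tau'\land\bigwedge_lv_l(q'_l)\Big)\in\mathcal U .
\]
They are $v$-live. Now $\mathcal U$ contains $[i]\bigvee_{q\in U_{l,i}}v_l(q)$ for every $l$, the elements $\hat\tau'$ join to $\top$, and $\dm i$ is additive. So if $\dm i\psi\in\tau$, there is an option for $i$ with $\psi\land\hat\tau'\neq\bot$, that is, with $\psi\in\tau'$. The converse in (M3) holds by monotonicity. For (M2), argue in the same way from $\dm iv_l(q)\in\mathcal U$, replacing the $l$-th disjunction by $v_l(q)$.

For part~2, the first $h'$ entries keep their indices. Each later entry $q$ is either some $q'_l$, and then $v_l(q)\le v^*(q)$, or belongs to $\Init(\tau')$, and then \eqref{e:init} applies.
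\end{proof}

\begin{lemma}\label{l:win}
Refuter has no positional winning strategy.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ is one. Call a pair $(C,v)$ a \emph{trap} if $v$ is an assignment, $C$ is a nonempty set of positions that occur in plays following $\sigma$, and:
\begin{itemize}
\item[(T1)] every position in $C$ is $v$-live;
\item[(T2)] the reply of $\sigma$ to a $v$-live move at a position in $C$ leads into $C$;
\item[(T3)] for each $l$, either $v_l=v^*$, or there is a $k'$ with $v_l=S_{k'}(v_l)$ such that $l\le h$ and $\Omega(q_l)\le k'$ throughout $C$.
\end{itemize}
Traps exist. Put $v_l=v^*$ for all $l$, and take all $v$-live positions occurring in plays that follow $\sigma$. This is a trap by \eqref{e:init} and Lemma~\ref{l:move}(2). Fix a trap with $|C|$ minimal.

By (T3) and (S2), we have $v_l(q_l)=T(v_l)(q_l)$ at every position in $C$. So Builder has a $v$-live move at each of them. Draw an edge from $\pi$ to $\pi'$ if $\sigma$ answers some $v$-live move at $\pi$ by going to $\pi'$. Every vertex has a successor, and a terminal strongly connected component is again a trap. Hence $C$ is strongly connected, and some play following $\sigma$ visits exactly the positions of $C$ infinitely often.

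Refuter wins this play. So there is an $l$ such that $l\le h$ throughout $C$, and the largest value $k$ of $\Omega(q_l)$ on $C$ is odd. By (T3) and (S3),
\[
v_l=S_k(v_l)=S_{k-1}(v_l).
\]
For $q\in Q_k$ define
\[
Z_q=\bigvee\Big\{\hat\tau\land\bigwedge_{j\ne l}v_j(q_j)\ \Big|\ (\tau,\vec q,h)\in C,\ q_l=q\Big\}.
\]
Let $w(q)=v_l(q)\land\neg Z_q$ for $q\in Q_k$, and $w(q)=v_l(q)$ for all other $q$. Put $v'_l=S_{k-1}(w)$, and $v'_j=v_j$ for $j\ne l$. By (S1) we have $v'_l\le v_l$, so every $v'$-live move is $v$-live.

We claim that $T(v'_l)(q)\land Z_q\ne\bot$ for some $q\in Q_k$. On $Q_k$ we have $T(v'_l)\le T(v_l)=v_l$. So if the claim fails, then $T(S_{k-1}(w))\le w$ on $Q_k$, and (S4) gives $S_k(w)\le w$ on $Q_k$. But $w$ and $v_l$ agree above priority $k$, so $S_k(w)=S_k(v_l)=v_l$. Thus $v_l(q)\land Z_q=\bot$ for all $q\in Q_k$. This contradicts (T1) at a position with $\Omega(q_l)=k$.

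By the claim and Lemma~\ref{l:move}(1), there is a $v'$-live move at some position in $C$. The reply to any $v'$-live move at a position in $C$ leads into $C$ by (T2). The resulting position is $v'$-live by Lemma~\ref{l:move}(2), since every $j$ with $v'_j\ne v^*$ satisfies $j\le h$ throughout $C$. So the set $C'$ of $v'$-live positions in $C$ is nonempty, and $(C',v')$ satisfies (T1) and (T2).

Finally, $v'_l(q)\le\neg Z_q$ for $q\in Q_k$. Hence $C'$ contains no position with $\Omega(q_l)=k$. Since $v'_l=S_{k-1}(v'_l)$, condition (T3) holds as well. So $(C',v')$ is a smaller trap, a contradiction.
\end{proof}

Lemmas~\ref{l:model} and~\ref{l:win} prove Theorem~\ref{t:core}. We can now state the first main result.

\begin{theorem}\label{t:pos}
Let $\Gamma$ be a finite set of formulas of the modal $\mu$-calculus.
\begin{enumerate}
\item One can compute a finite $\Delta\supseteq\Gamma$ and a calculus in $\LL(\Delta)$ that derives all validities of $\LL(\Gamma)$.
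\item If $\Gamma$ is closed and alternation free, then $\LL(\Gamma)$ is finitely axiomatizable.
\item If the members of $\Gamma$ are definable in CTL$^*$ or in PDL with repeat, then $\LL(\Delta)$ is finitely axiomatizable for some finite $\Delta\supseteq\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:core}, using Fact~\ref{f:jw} for part~1 and Proposition~\ref{p:af} for part~2. The formulas in part~3 are built from Boolean operations and connectives saying that some path has a given regular or $\omega$-regular property. By determinization of word automata~\cite{GTW}, each such connective is recognized by a game automaton. So Proposition~\ref{p:game} applies.
\end{proof}

\begin{corollary}
For every finite $\Gamma$ there is a finite set $\Theta$ of fixpoint formulas with the following property. Every validity of $\LL(\Gamma)$ has a derivation in Kozen's system in which the fixpoint axiom and rule are applied only to substitution instances of members of $\Theta$.
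\end{corollary}

\begin{proof}
Write $[I^*]$ for $\neg\dm{I^*}\neg$. For each rule $\phi_1,\dots,\phi_n/\psi$ of the calculus in part~1, the formula $[I^*]\bigwedge_i\phi_i\to\psi$ is valid. By~\cite{Wal} it has a derivation in Kozen's system. Let $\Theta$ consist of $\dm{I^*}p$ and the fixpoint formulas used in these finitely many derivations. An application of the rule is simulated by an instance of its derivation and one induction for $\dm{I^*}$.
\end{proof}

\section{Undecidability for the Kozen--Park axiomatization}\label{s:kp}

\subsection{Locks}

Fix a finitely presented monoid with generators $1,2$, relations $l_j=r_j$ for $j\le m_0$, and a $\Sigma^0_1$-complete word problem~\cite{Post,Hall}. Write $w\approx w'$ if the words $w,w'$ are equal in this monoid. We use four \emph{lock actions} $1,2,n,t$, and write $\dm w$ and $[w]$ for the strings of diamonds and boxes spelled by a word $w$. Define
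\begin{align*}
\kappa(p)&:=\bigwedge_{j\le m_0}[n]\big(\dm{l_j}p\leftrightarrow\dm{r_j}p\big)\ \land\ \big([n]p\to[n][1]p\land[n][2]p\big),\\
\beta_{w,w'}&:=[n]\big(\dm w\dm t\top\leftrightarrow\dm{w'}\dm t\top\big).
\end{align*}

\begin{lemma}\label{l:lock}
\begin{enumerate}
\item If $w\approx w'$, then $\kappa(\theta_1)\land\dots\land\kappa(\theta_k)\to\beta_{w,w'}$ is valid for some basic modal formulas $\theta_i$.
\item Otherwise there is a nonempty frame on which $\kappa(p)$ and $\neg\beta_{w,w'}$ are valid.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a formula \emph{forced} if it is implied by a finite conjunction of instances of $\kappa$. If $[n]\psi$ is forced, then so are $[n][1]\psi$ and $[n][2]\psi$. Let $\theta=\dm t\top$, and let $x,y$ be words. The formula $[n](\dm{l_jy}\theta\leftrightarrow\dm{r_jy}\theta)$ is forced. Hence so is $[n][x](\dm{l_jy}\theta\leftrightarrow\dm{r_jy}\theta)$, which implies $[n](\dm{xl_jy}\theta\leftrightarrow\dm{xr_jy}\theta)$. Chaining these equivalences along a derivation of $w\approx w'$ proves part~1.

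For part~2 take the monoid itself. Let $1$ and $2$ act by right multiplication, let $n$ be the universal relation, and let $t$ consist of one loop at the element $w$. The equivalence in $\beta_{w,w'}$ fails at the unit.
\end{proof}

\begin{definition}
A \emph{lock} is a basic modal formula $\lambda(p)$ in the lock actions. It is \emph{open} if $\lambda(\theta_1)\lor\dots\lor\lambda(\theta_k)$ is valid for some basic modal formulas $\theta_i$. It is \emph{shut} on a nonempty frame $X$ if $\neg\lambda(p)$ is valid on $X$.
\end{definition}

By Lemma~\ref{l:lock}, the lock $\lambda_{w,w'}:=\kappa(p)\to\beta_{w,w'}$ is open if $w\approx w'$, and is shut on some frame otherwise.

\subsection{A flat connective with a lock}

Add two actions $a,b$, and write $\Diamond,\Box$ for $\dm a,[a]$. Given a lock $\lambda$, abbreviate $m:=z\land[b]z$ and put
\begin{align*}
\delta_1&:=m\land\Diamond\top\land\Box\big((\Box\bot\to q)\land\Box(m\land x)\big),\\
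\delta_2&:=\neg m\land\big((\Box\bot\land\lambda(p))\lor\Diamond\Diamond(\neg m\land x)\big),\\
\delta_3&:=m\land\dm b\big(m\land x\land\Diamond(m\land x)\big),\\
\gamma_\lambda(p,q,z)&:=\mu x.\,\delta_1\lor\delta_2\lor\delta_3 .
\end{align*}
We write $\sharp$ for this connective. The parameter $z$ selects one of two modes. For $z=\top$, the connective says that every maximal $a$-path has odd length and ends in $q$. This cannot hold both at a point and at one of its successors, so $\delta_3$ never fires in a Kripke model. For $z=\bot$, it says that some maximal $a$-path has even length and ends in $\lambda(p)$. We will see that the calculus needs the second mode in order to prove that $\delta_3$ never fires. Put
\[
\epsilon(\rho):=\neg\big(\sharp(\bot,\rho,\top)\land\Diamond\sharp(\bot,\rho,\top)\big).
\]

\begin{lemma}\label{l:even}
Let $p,q,z,e$ be elements of a modal $\sharp$-algebra for $\gamma_\lambda$ such that
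\begin{equation}\label{e:even}
(\Box\bot\land q)\lor\Diamond\Diamond e\ \le\ e\ \le\ \Box\bot\lor\Diamond\Diamond e .
\end{equation}
Then $c:=m\land\sharp(p,q,z)$ satisfies $c\land\Diamond c=\bot$, and $\sharp(p,q,z)$ is the least prefixpoint of $\delta_1\lor\delta_2$.
\end{lemma}

\begin{proof}
Put $y=\Diamond e\land\neg e$. Then $\Diamond y\le\Diamond\Diamond e\le e$, so $y\land\Diamond y=\bot$. We show that $x=\neg m\lor y$ is a prefixpoint. As $m\land x\le y$, we have $\delta_3(x)=\bot$, and clearly $\delta_2(x)\le\neg m$. Next,
\[
(\Box\bot\to q)\land\Box y\ \le\ (\Box\bot\land q)\lor\Diamond y\ \le\ e ,
\]
so $\delta_1(x)\le\Diamond\top\land\Box e\le\Diamond e$. Also $\delta_1(x)\le\Diamond\top\land\Box\Box\neg e\le\neg e$ by \eqref{e:even}. Hence $\delta_1(x)\le y$.

It follows that $c\le y$, and so $c\land\Diamond c=\bot$. Thus $\delta_3$ vanishes on all elements below $\sharp(p,q,z)$. If $x'$ is a prefixpoint of $\delta_1\lor\delta_2$, then $x'\land\sharp(p,q,z)$ is therefore a prefixpoint of $\delta_1\lor\delta_2\lor\delta_3$. So $\sharp(p,q,z)\le x'$.
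\end{proof}

In a Kripke model we can take $e=\mu x.\,\Box\bot\lor\Diamond\Diamond x$. So every $\epsilon(\rho)$ is valid.

\begin{proposition}\label{p:kpopen}
If $\rho\to\lambda(\theta_1)\lor\dots\lor\lambda(\theta_k)$ is a valid basic modal formula, then $\KP(\gamma_\lambda)$ derives $\epsilon(\rho)$. If $\lambda$ is open, then $\KP(\gamma_\lambda)$ is complete.
\end{proposition}

\begin{proof}
In any modal $\sharp$-algebra put $e=\bigvee_i\sharp(\theta_i,\bot,\bot)$. Unfolding the fixpoints gives
\[
e=\Big(\Box\bot\land\bigvee_i\lambda(\theta_i)\Big)\lor\Diamond\Diamond e .
\]
So \eqref{e:even} holds for $q=\rho$, and Lemma~\ref{l:even} yields $\epsilon(\rho)=\top$.

If $\lambda$ is open, then \eqref{e:even} holds for every $q$. So every modal $\sharp$-algebra for $\gamma_\lambda$ is one for $\gamma^\circ:=\mu x.\,\delta_1\lor\delta_2$. In particular, $\gamma_\lambda$ and $\gamma^\circ$ agree in Kripke models. By Fact~\ref{f:harmless}, a valid formula holds in all modal $\sharp$-algebras for $\gamma^\circ$. Hence it holds in the Lindenbaum algebra of $\KP(\gamma_\lambda)$.
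\end{proof}

\begin{proposition}\label{p:kpshut}
Suppose that $\lambda$ is shut on $X$, and that $\rho$ is a variable-free formula in the lock actions that is true throughout $X$. Then $\KP(\gamma_\lambda)$ does not derive $\epsilon(\rho)$.
\end{proposition}

\begin{proof}
Consider the frame $\omega\times X$. The lock actions act on the second coordinate. The action $a$ leads from $(\ell+1,\xi)$ to $(\ell,\xi)$, and $b$ leads from $(\ell,\xi)$ to every $(\ell',\xi)$. View a subset of the frame as a sequence $(Y_\ell)_{\ell\in\omega}$ of subsets of $X$. The eventually constant sequences form a modal algebra $A$.

Fix $p,q,z\in A$. Then $\lambda(p)$ is empty, and $m$ is a constant sequence. Let $x^0$ be the constant sequence with value $m_0\cap q_0$, where $m_0$ now denotes level $0$ of $m$. The levels of $\delta_1(x)$ are $\emptyset$ at $0$, $m_0\cap q_0$ at $1$, and $m_0\cap x_\ell$ at $\ell+2$. Also $\delta_2(x^0)=\emptyset$ and $\delta_3(x^0)\le x^0$. So $x^0$ is a prefixpoint.

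Any prefixpoint $x\in A$ contains $m_0\cap q_0$ at all odd levels. Being eventually constant, it contains this set at two consecutive levels. By $\delta_3$, it then contains it at all levels. So $x^0$ is the least prefixpoint in $A$, and $A$ is a modal $\sharp$-algebra. In it $\sharp(\bot,\rho,\top)=\top$, so $\epsilon(\rho)$ fails at level $1$.
\end{proof}

\begin{theorem}\label{t:kp}
Consider flat connectives with three parameters, over six actions.
\begin{enumerate}
\item It is undecidable whether $\KP(\gamma)$ is complete.
\item There is a $\gamma$ for which the set of theorems of $\KP(\gamma)$ is $\Sigma^0_1$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda=\lambda_{w,w'}$. If $w\approx w'$, then $\KP(\gamma_\lambda)$ is complete by Proposition~\ref{p:kpopen}. Otherwise it misses the validity $\epsilon(\top)$, by Proposition~\ref{p:kpshut}. This proves part~1.

For part~2 take the fixed lock $\lambda=\neg\kappa$. By Lemma~\ref{l:lock} and the same two propositions, $\KP(\gamma_\lambda)$ derives $\epsilon(\neg\beta_{w,w'})$ iff $w\approx w'$.
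\end{proof}

\section{The finite basis problem}\label{s:fb}

The defect found in Section~\ref{s:kp} can be repaired by finitely many further rules, by~\cite{SV} or Theorem~\ref{t:pos}(2). We now stretch each step of the chain into a path of length $N$, in such a way that only a rule whose size grows with $N$ can detect the error.

Let $I$ consist of $a,b,c,s,e,u$ and the lock actions. We denote each connective by the same symbol as its defining formula:
\begin{gather*}
P_a(p):=\dm{\{a,c\}^*}p,\qquad P_b(p):=\dm{\{b,c\}^*}p,\qquad M(p):=\dm{I^*}p,\\
d:=\nu y.\,P_b\big(\dm{\{s,e\}}P_a\dm sy\lor\dm ey\big),\qquad
C_\lambda(p,q):=\dm{\{c\}^*}(q\land\lambda(p)).
\end{gather*}
The sets $\Gamma_0=\{P_a,P_b,M,d\}$ and $\Gamma_\lambda=\Gamma_0\cup\{C_\lambda\}$ are closed. All their members are flat, except for the constant $d$, which has one alternation.

To understand $d$, consider the nondeterministic word automaton with states $0,1$ and transitions
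\[
0\xrightarrow{a,c}0,\qquad0\xrightarrow{s}1,\qquad1\xrightarrow{b,c}1,\qquad1\xrightarrow{s}0,\qquad1\xrightarrow{e}0,\qquad1\xrightarrow{e}1 .
\]
A \emph{trace} is a path in a model together with a run of this automaton on its actions. It is \emph{good} if it has infinitely many steps with action $s$ or $e$. Put $d_1=d$ and $d_0=P_a\dm sd$. The body of $d$ describes the traces from state $1$ that end with their first $s$- or $e$-step into state $1$. A good trace has infinitely many such steps. Hence $d_\sigma$ is true at $w$ iff a good trace starts at $w$ in state $\sigma$.

For $B\subseteq\{0,1\}$, write $B\cdot i$ for the set of $i$-successors of states in $B$. By K\"onig's lemma, an infinite path carries a run starting in $B$ iff the successive sets $B\cdot i_1\cdots i_k$ are all nonempty.

\begin{proposition}\label{p:fbopen}
If $\lambda$ is open, then $\LL(\Gamma_\lambda)$ is finitely axiomatizable.
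\end{proposition}

\begin{proof}
By Theorem~\ref{t:core}, it suffices to present $\Gamma_\lambda$ in itself. Proposition~\ref{p:af} takes care of the flat members.

For $d$, use the game automaton with states $(B,k)$, where $\emptyset\ne B\subseteq\{0,1\}$ and $k\in\{1,2\}$ is the priority. The initial state is $(\{1\},1)$. The transition formula of $(B,k)$ is $\bigvee_i\dm iy_{(B\cdot i,k_i)}$, taken over all $i$ with $B\cdot i\ne\emptyset$. Here $k_i=2$ for $i\in\{s,e\}$, and $k_i=1$ otherwise. By the observations above, $v^*(B,k)=\bigvee_{\sigma\in B}d_\sigma$. So the automaton recognizes $d$, and $S_2$ is expressible. The map $S_0$ is the identity.

Write $y_B$ for the variable of $(B,2)$, and $X_B$ for $S_1(\vec y)(B,1)$. Then
\[
X_0=P_a\dm sy_1,\qquad X_1=P_b(\dm sy_0\lor\dm ey_{01}),\qquad
X_{01}=\dm{\{c\}^*}\big(\dm aX_0\lor\dm bX_1\lor\dm{\{s,e\}}y_{01}\big).
\]
Since $\lambda$ is open, $\dm{\{c\}^*}q$ is equivalent to $\bigvee_iC_\lambda(\theta_i,q)$ for suitable $\theta_i$. So $S_1$ is expressible too. The dual automaton takes care of $\neg d$.
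\end{proof}

For the other direction, consider the formulas
\[
\chi_N:=\bigvee_{k\le N}\dm c^k\dm{\{s,e\}}\top,\qquad\phi_N:=\neg M\neg\chi_N\to d_0\lor d_1 .
\]
Each $\phi_N$ is valid. Its antecedent yields a path with actions in $\{c,s,e\}$ that has infinitely many $s$- or $e$-steps, and each of these three actions maps $\{0,1\}$ onto itself.

Suppose that $\lambda$ is shut on $X$. Let $F_N$ be the frame with points $(\ell,k,\xi)$, where $\ell\in\omega\cup\{\infty\}$ is the \emph{level}, $0\le k\le N$, and $\xi\in X$. The lock actions act on $\xi$, and $u$ is the universal relation. The other actions keep $\xi$ fixed, and their edges are:
\[
\begin{array}{ll}
c:&(\ell,k)\to(\ell,k+1)\quad\text{for }k<N,\\
a,b:&(\ell,k)\to(\ell,k')\quad\text{for }k<k'\le N,\\
s:&(\ell,N)\to(\ell-1,0)\quad\text{for }\ell\ne0,\text{ where }\infty-1=\infty,\\
e:&(0,N)\to(\infty,0).
\end{array}
\]
Call a subset of $F_N$ \emph{admissible} if it looks the same on all sufficiently high finite levels as on level $\infty$. The admissible sets form a modal algebra. It is closed under the true operations $P_a,P_b,M,C_\lambda$, since these are given by
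\[
P_aY=P_bY=Y\cup\dm aY,\qquad MY=\dm uY,\qquad C_\lambda(Y,Y')=\emptyset .
\]
Let $A_N$ be this algebra, with $d$ interpreted as $\emptyset$. Since $\chi_N$ is true throughout $F_N$, the formula $\phi_N$ fails in $A_N$.

\begin{lemma}\label{l:local}
Every sound rule of $\LL(\Gamma_\lambda)$ holds in $A_N$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the least set that contains the formulas of the rule, is closed under subformulas, and contains $\lambda(\theta)$ whenever it contains $C_\lambda(\theta,\psi)$. This set is finite. Let $N\ge2^{|\Sigma|}$, and take a valuation in $A_N$ that sends the premises to $\top$.

Let $\tp(w)$ be the set of formulas of $\Sigma$ whose value contains $w$. By admissibility, there is an even $L$ such that $\tp(\ell,k,\xi)=\tp(\infty,k,\xi)$ for all $\ell\ge L$. For each $\xi$ choose $i_\xi<j_\xi\le N$ with $\tp(\infty,i_\xi,\xi)=\tp(\infty,j_\xi,\xi)$.

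We build a Kripke model $G$. It has the points of $F_N$ of finite level, and new points $(*,k,\xi)$ for $k<j_\xi$. Let $\pi:G\to F_N$ fix the old points and send $(*,k,\xi)$ to $(\infty,k,\xi)$. Put $\tp(w)=\tp(\pi w)$, and make a variable true at $w$ if it is in $\tp(w)$. The relation $u$ is universal. For the other actions, the edges between old points are kept, and $e$ leads from $(0,N,\xi)$ to $(*,0,\xi)$. From $(*,k,\xi)$,
\begin{itemize}
\item $c$ leads to $(*,k+1,\xi)$ if $k+1<j_\xi$, and to $(*,i_\xi,\xi)$ otherwise;
\item $a$ leads to all $(L,k',\xi)$ with $k'>k$;
\item $b$ leads to all $(L+1,k',\xi)$ with $k'>k$;
\item a lock action leads to all $(L,k,\xi')$ such that it leads from $\xi$ to $\xi'$ in $X$.
\end{itemize}
There are no other edges. The same types occur in $G$ as in $F_N$. By the choice of $L$, $i_\xi$ and $j_\xi$, we have:
\begin{itemize}
\item[$(\dagger)$] for each action, the successors of $w$ in $G$ and the successors of $\pi w$ in $F_N$ realize the same set of types.
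\end{itemize}

Next we show that $G$ has no good trace. When a trace is at a finite level $\ell$ in state $\sigma$, call $\ell+\sigma$ its \emph{height}. Steps with action $a,b,c$ or $s$ from a finite level preserve the parity of the height. An $e$-step requires $\ell=0$ and $\sigma=1$, and so an odd height. Since $s$-steps lower the level, a good trace must take infinitely many $e$-steps.

After an $e$-step the trace is at a new point. New points have no $s$- or $e$-edges, so a good trace must leave them. It can do so only by an $a$-step in state $0$, to level $L$, or by a $b$-step in state $1$, to level $L+1$. In both cases its height is even, and it can never take an $e$-step again. So there is no good trace, and $d$ is false throughout $G$.

We now prove that each $\psi\in\Sigma$ is true at $w$ in $G$ iff $\psi\in\tp(w)$. The proof is by induction, counting $\lambda(\theta)$ as simpler than $C_\lambda(\theta,\psi)$. Variables and Boolean connectives are immediate, diamonds follow from $(\dagger)$, and $d$ has just been treated. The case of $M$ holds because $u$ is universal in both frames. No type contains $\lambda(\theta)$, so $C_\lambda(\theta,\psi)$ is false throughout $G$, as it is in $A_N$.

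Consider $P_a\psi$. If it is in $\tp(w)$, then by $(\dagger)$ the formula $\psi$ is in the type of $w$ or of an $a$-successor of $w$. Conversely, the set of points whose type contains $P_a\psi$ includes those whose type contains $\psi$. By $(\dagger)$ this set is closed under $a$- and $c$-predecessors. The case of $P_b$ is the same.

So the premises of the rule are true throughout $G$, and by soundness the conclusion is too. Every type of $F_N$ occurs in $G$. Hence the conclusion has value $\top$ in $A_N$.
\end{proof}

\begin{theorem}\label{t:fb}
\begin{enumerate}
\item The logic $\LL(\Gamma_0)$ is not finitely axiomatizable.
\item It is undecidable whether $\LL(\Gamma)$ is finitely axiomatizable. This holds already for closed sets $\Gamma$ consisting of the four connectives of $\Gamma_0$ and one further flat connective.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\lambda$ is shut on some frame, and take any calculus in $\LL(\Gamma_\lambda)$. By Lemma~\ref{l:local}, all its rules hold in $A_N$ for large $N$. So it does not derive the validity $\phi_N$.

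The lock $\bot$ is shut, and $\phi_N$ belongs to $\LL(\Gamma_0)$. This gives part~1. Together with Proposition~\ref{p:fbopen}, the argument shows that for $\lambda=\lambda_{w,w'}$ the logic $\LL(\Gamma_\lambda)$ is finitely axiomatizable iff $w\approx w'$. This gives part~2.
\end{proof}

\begin{remark}
For $\Gamma_0$ and $\Gamma_\lambda$, finite axiomatizability is the same as the existence of a finite equational basis for the variety generated by the powerset algebras of Kripke frames. A finite basis gives a calculus by adding the replacement rules. Conversely, given a complete calculus, take the Boolean laws, the equation $M\bot=\bot$, and the equation $(\neg M\neg\bigwedge_i\phi_i\to\psi)=\top$ for each rule $\phi_1,\dots,\phi_n/\psi$. These equations are valid, and the rules hold in every algebra that satisfies them. So Theorem~\ref{t:fb} also shows that the finite basis problem for these varieties is undecidable.
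\end{remark}

\begin{remark}\label{r:open}
The calculus of Theorem~\ref{t:pos}(1) proves the validities of $\LL(\Gamma)$, but we do not claim that it proves those of $\LL(\Delta)$. The auxiliary connectives may need auxiliary connectives of their own. Parts~2 and~3 of that theorem give cases where this process stops. We have not been able to decide whether every finite $\Gamma$ is contained in a finite $\Delta$ such that $\LL(\Delta)$ is finitely axiomatizable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} A.~Arnold, D.~Niwi\'nski, Rudiments of $\mu$-calculus, North-Holland, 2001.

\bibitem{DFM} J.~Duparc, A.~Facchini, F.~Murlak, Definable operations on weakly recognizable sets of trees, in: Proc.\ FSTTCS 2011.

\bibitem{Enq} S.~Enqvist, Flat modal fixpoint logics with the converse modality, arXiv:1710.04628.

\bibitem{GvG} S.~Ghilardi, S.~van Gool, Monadic second order logic as the model companion of temporal logic, in: Proc.\ LICS 2016.

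\bibitem{GTW} E.~Gr\"adel, W.~Thomas, T.~Wilke (eds.), Automata, Logics, and Infinite Games, LNCS 2500, Springer, 2002.

\bibitem{Hall} M.~Hall, The word problem for semigroups with two generators, Journal of Symbolic Logic 14 (1949) 115--118.

\bibitem{HSD} D.~Hausmann, L.~Schr\"oder, H.-P.~Deifel, Permutation games for the weakly aconjunctive $\mu$-calculus, arXiv:1710.08996.

\bibitem{JW} D.~Janin, I.~Walukiewicz, Automata for the modal $\mu$-calculus and related results, in: Proc.\ MFCS 1995, LNCS 969.

\bibitem{Koz} D.~Kozen, Results on the propositional $\mu$-calculus, Theoretical Computer Science 27 (1983) 333--354.

\bibitem{Kra} M.~Kracht, Highway to the danger zone, Journal of Logic and Computation 5 (1995) 93--109.

\bibitem{Mak} D.~Makinson, A normal modal calculus between T and S4 without the finite model property, Journal of Symbolic Logic 34 (1969) 35--38.

\bibitem{McK} R.~McKenzie, Tarski's finite basis problem is undecidable, International Journal of Algebra and Computation 6 (1996) 49--104.

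\bibitem{Monk} J.~D.~Monk, On representable relation algebras, Michigan Mathematical Journal 11 (1964) 207--210.

\bibitem{Paw} P.~Pawlowski, Unification for modal logic K is undecidable. A short note, arXiv:2612.01898.

\bibitem{Post} E.~Post, Recursive unsolvability of a problem of Thue, Journal of Symbolic Logic 12 (1947) 1--11.

\bibitem{RV} J.~Rooduijn, Y.~Venema, Filtration and canonical completeness for continuous modal $\mu$-calculi, arXiv:2109.08321.

\bibitem{San} L.~Santocanale, Completions of $\mu$-algebras, Annals of Pure and Applied Logic 154 (2008) 27--50.

\bibitem{SV} L.~Santocanale, Y.~Venema, Completeness for flat modal fixpoint logics, Annals of Pure and Applied Logic 162 (2010) 55--82; arXiv:0812.2390.

\bibitem{SchV} L.~Schr\"oder, Y.~Venema, Completeness of flat coalgebraic fixpoint logics, ACM Transactions on Computational Logic 19 (2018); arXiv:1004.2717.

\bibitem{Str} R.~Streett, Propositional dynamic logic of looping and converse is elementarily decidable, Information and Control 54 (1982) 121--141.

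\bibitem{Tam} K.~Tamura, Tableau consequence under positive contexts: a reconstruction of Walukiewicz's completeness proof, arXiv:2611.30009.

\bibitem{Tho} S.~K.~Thomason, Undecidability of the completeness problem of modal logic, in: Universal Algebra and Applications, Banach Center Publications 9, 1982.

\bibitem{Wal} I.~Walukiewicz, Completeness of Kozen's axiomatisation of the propositional $\mu$-calculus, Information and Computation 157 (2000) 142--182.

\bibitem{WZ} F.~Wolter, M.~Zakharyaschev, Undecidability of the unification and admissibility problems for modal and description logics, ACM Transactions on Computational Logic 9 (2008).

\bibitem{Zie} W.~Zielonka, Infinite games on finitely coloured graphs with applications to automata on infinite trees, Theoretical Computer Science 200 (1998) 135--183.

\end{thebibliography}

\end{document}
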